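\documentclass[pre,amssymb,amsmath,onecolumn]{revtex4}

\begin{document}

\title{Limiting degree distributions of preferentially compact networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider growing trees in which a new vertex selects its target with probability proportional to a bounded function of the target's distance from the root. We find all in-degree distributions that such a tree can have in the infinite-size limit: they are exactly the mixtures of geometric distributions with mean at most one. In particular, the Barab\'asi--Albert distribution can be generated with no reference to degrees. In a tree of $t$ vertices, each of these limits is compatible with a height that exceeds $\sqrt{\ln t}$ by an arbitrarily slowly diverging factor, and for every nondegenerate limit this factor must diverge. A nonincreasing preference gives either the distribution of random attachment or no limit. For exponential preference all moments of the degree distribution converge, while the distribution itself keeps cycling through a family of laws with log-normal tails.
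\end{abstract}

\maketitle

\section{Introduction}\label{s-introduction}

Can a preference for central positions alone make an infinite network scale-free? Fat-tailed degree distributions are usually explained by a preference for well-connected vertices \cite{ba99,krl00,dms00}, and a suitable function of degree can reproduce a prescribed distribution \cite{gpt20}. Rules based on distances seem much less flexible. In the optimization model of Fabrikant, Koutsoupias, and Papadimitriou \cite{fkp02}, for example, almost all vertices of a large network are leaves \cite{bbbcr03}.

Alava and Dorogovtsev \cite{ad04} isolated the role of distance in their model of preferential compactness. Starting from a single vertex, the root, a tree grows as follows:
\begin{itemize}
\item[(1)] Vertices arrive one at a time.
\item[(2)] Each newcomer links to one existing vertex. A vertex at distance $\ell$ from the root is selected with probability proportional to a given number $r(\ell)>0$.
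\end{itemize}
They solved the rate equations for $r(\ell)=x^\ell$, $0<x<1$, and found a plateau in the degree distribution of a finite network. They concluded that only a rapidly decreasing distribution survives in the infinite network, and argued that this trivialization can hardly be avoided when linking is governed by distance.

The same model was later introduced in probability theory under the name of depth-weighted trees. Leckey, Mitsche, and Wormald \cite{lmw20} estimated its mean height. Lichev, Linker, Lodewijks, and Mitsche \cite{lllm26} obtained the asymptotics of the height for convergent, periodic, and several classes of growing functions $r$. Kammerer \cite{k26} found the numbers of vertices at given distances from the root when $\ln r$ is bounded and has a mean value. These theorems concern distances, with $r$ bounded away from zero. As far as we know, the degree distribution has been studied only in Ref.~\cite{ad04}.

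In this paper we determine which degree distributions the mechanism can produce. We treat the random process itself, with no mean-field approximation, and assume throughout only that $r$ is positive and bounded. Let $P(k,t)$ be the fraction of vertices of in-degree $k$ (that is, with $k$ children) in the tree of $t$ vertices. Let $H(t)$ be its height, the largest distance from the root. Limits of distributions are taken at each fixed $k$, and ``a.s.'' means with probability one. Denote by ${\cal G}$ the set of distributions
\begin{equation}
P(k)=\int g_k(m)\,\nu(dm),\qquad g_k(m)=\frac{m^k}{(1+m)^{k+1}},
\label{mix}
\end{equation}
where $\nu$ is a probability measure on $[0,\infty)$ with mean at most $1$. Here $g_k(m)$ is the geometric distribution of mean $m$. We prove four statements.

\begin{itemize}
\item[(A)] For every $r$, a.s.\ all limit points of $P(\cdot,t)$ belong to ${\cal G}$. Conversely, let $P\in{\cal G}$ and let $\omega(t)\to\infty$ be arbitrary. Then there is a preference function $r(\ell)\to0$ such that a.s.\ $P(k,t)\to P(k)$ for all $k$, and $H(t)\le\omega(t)\sqrt{\ln t}$ for all large $t$.

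\item[(B)] This bound on the height is optimal. If $P(\cdot,t)$ converges a.s.\ to a nonrandom $P$ with $P(0)<1$, then $\sum_{i<\ell}\ln r(i)=o(\ell^2)$, and $H(t)/\sqrt{\ln t}\to\infty$ a.s.

\item[(C)] Let $r$ be nonincreasing. If $r(\ell+1)/r(\ell)\to1$, then $P(k,t)\to2^{-k-1}$ a.s. Otherwise, a.s.\ $P(\cdot,t)$ has no limit.

\item[(D)] Let $r(\ell)=x^\ell$ with $0<x<1$, put $\beta=\ln(1/x)$, and define
\begin{equation}
Q_\varphi(k)=\frac{\sum_{y\in\varphi+\beta\mathbb{Z}}e^{-y^2/(2\beta)}\,g_k(e^{y-\beta/2})}{\sum_{y\in\varphi+\beta\mathbb{Z}}e^{-y^2/(2\beta)}},
\qquad \varphi(t)=\sqrt{2\beta\ln t}-1 .
\label{Q}
\end{equation}
Then $P(k,t)-Q_{\varphi(t)}(k)\to0$ a.s. The distributions $Q_\varphi$, $0\le\varphi<\beta$, are all different, and $\ln Q_\varphi(k)\sim-(\ln k)^2/(2\beta)$ as $k\to\infty$. Nevertheless, a.s.\ for every integer $s\ge1$,
\begin{equation}
\sum_k k(k-1)\cdots(k-s+1)\,P(k,t)\to s!\,x^{-s(s-1)/2}.
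\label{mom}
\end{equation}
\end{itemize}

\section{Evolution equations}\label{s-equation}

A constant factor in $r$ does not change the model, so we take $0<r\le1$. We use the standard embedding in continuous time \cite{ak68}, applied to this model in Refs.~\cite{lmw20,lllm26}. The vertices $v$ at distance $|v|=\ell$ from the root form the $\ell$th shell. Each of them produces children according to its own Poisson process of rate $r(\ell)$. Observed at the successive births, this is exactly the process (1), (2).

At time $\tau$, let $M_\ell$ be the size of the $\ell$th shell and $N_{k,\ell}$ the number of its vertices of in-degree $k$. Put $n=\sum_\ell M_\ell$ and $P_\tau(k)=P(k,n(\tau))=\sum_\ell N_{k,\ell}/n$. Since $r\le1$, the process $n(\tau)$ is dominated by a Yule process of rate $1$ and is finite. A bar denotes the mean, and $F=\overline n$. The letters $C,c$ denote positive constants that may change from line to line.

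The equations $d\overline M_{\ell+1}/d\tau=r(\ell)\overline M_\ell$ of Ref.~\cite{ad04} are exact in continuous time. They give
\begin{equation}
\overline M_\ell=R_\ell\frac{\tau^\ell}{\ell!},\qquad R_\ell=\prod_{i<\ell}r(i),\qquad
m_\ell\equiv\frac{\overline M_{\ell+1}}{\overline M_\ell}=\frac{r(\ell)\,\tau}{\ell+1}.
\label{mean}
\end{equation}
A vertex of age $a$ in the $\ell$th shell has in-degree $k$ with probability $\pi_k(r(\ell)a)$, where $\pi_k(z)=e^{-z}z^k/k!$. Integrating over birth times, we get, for $\ell\ge1$,
\begin{equation}
\overline N_{k,\ell}=\overline M_\ell\,g^{(\ell)}_k(m_\ell),\qquad
g^{(j)}_k(m)=\int_0^1 j(1-y)^{j-1}\,\pi_k\big((j+1)my\big)\,dy .
\label{meanN}
\end{equation}
The density of $z=(j+1)y$ tends to $e^{-z}$ pointwise, and hence in $L^1$. Since $g_k(m)=\int_0^\infty e^{-z}\pi_k(mz)\,dz$ and $|\pi_k'|\le1$, we have
\begin{equation}
\eta_j\equiv\sup_{k,m}\big|g^{(j)}_k(m)-g_k(m)\big|\to0 \quad (j\to\infty),\qquad |g_k'(m)|\le1 .
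\label{eta}
\end{equation}

Note that $1-\sum_{i<k}g_i(m)=q^k$ with $q=m/(1+m)$. A measure on $[0,1]$ is determined by its moments, so $P$ determines $\nu$ in Eq.~(\ref{mix}). Set $g_k(\infty)=0$. For probability measures on the compact set $[0,\infty]$, weak convergence is then equivalent to convergence of all the integrals $\int g_k\,d\nu$.

We also need the fluctuations. Let $\ell\ge1$ and $X_\ell=\sum_{|v|=\ell}f(k_v)$, where $k_v$ is the in-degree and $f\ge0$. Let $B_\ell^2$ bound the mean of $f(k_v)^2$ for a vertex of this shell of any age $a\le\tau$. For $X_\ell=M_\ell$ or $N_{k,\ell}$ we take $B_\ell=1$. Denote by $E_j(a)$ and $V_j(a)$ the mean and the variance of the contribution to $X_\ell$ from the subtree of a vertex of age $a$ in the $j$th shell. For $j<\ell$ this contribution is a compound Poisson variable, so
\begin{equation}
\frac{dV_j}{da}=r(j)\big[V_{j+1}+E_{j+1}^2\big],\qquad V_j(0)=0 .
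\end{equation}
Furthermore, $E_j(a)\le B_\ell(R_\ell/R_j)a^{\ell-j}/(\ell-j)!$ and $V_\ell+E_\ell^2\le B_\ell^2$. Iteration gives
\begin{equation}
{\rm Var}\,X_\ell\le B_\ell^2\sum_{j=1}^\ell\int_0^\tau\left[\frac{R_\ell}{R_j}\,\frac{(\tau-\tau')^{\ell-j}}{(\ell-j)!}\right]^2 d\overline M_j(\tau')
=B_\ell^2\,\overline M_\ell^{\,2}\sum_{j=1}^\ell\gamma_j ,
\label{var}
\end{equation}
where
\[
\gamma_j=\binom{2\ell-2j}{\ell-j}\frac{(\ell!)^2}{(2\ell-j)!\,R_j\tau^j},\qquad \gamma_0=1 .
\]
For $d=\ell-j\in[1,\ell]$ we have $\gamma_{j+1}/\gamma_j=d(\ell+d)/[2(2d-1)r(j)\tau]$. Also $d(\ell+d)\le(\ell+1)(2d-1)$, because $(d-1)^2\le\ell(d-1)$. Therefore
\begin{equation}
\gamma_j\le\prod_{i<j}\frac{\ell+1}{2r(i)\tau}.
\label{gamma}
\end{equation}
Alternatively, the square bracket in Eq.~(\ref{var}) is at most $\max(1,\tau)^\ell$, and the integral of its first power is $\overline M_\ell$. Hence
\begin{equation}
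{\rm Var}\,X_\ell\le B_\ell^2\,\ell\,\max(1,\tau)^\ell\,\overline M_\ell .
\label{crude}
\end{equation}

\section{Calculations}\label{s-calculations}

We proceed in four steps: (i) for arbitrary $r$, we compare each shell with its mean conditioned on an earlier shell, which gives the first half of (A); (ii) for decreasing $r$, we justify the unconditional means and obtain (D) and the negative part of (C); (iii) we construct preference functions with a prescribed limit, completing (A) and (C); (iv) we prove (B).

\medskip
\noindent{\em (i) Arbitrary preference.}
Given the history of the shells up to the $\ell$th, the births in the next shell form a Poisson process of intensity $r(\ell)M_\ell(\tau)$ \cite{lllm26}. By induction and the strong law for Poisson processes, $M_\ell/\overline M_\ell\to1$ a.s.\ for each fixed $\ell$. So a.s.\ $n(\tau)$ grows faster than every power of $\tau$, and each fixed shell contains $o(n)$ vertices.

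It suffices to follow $P_\tau$ at the times $\tau_i=\sqrt i$. Indeed, given the past, $n(\tau_{i+1})$ is dominated by a sum of $n(\tau_i)$ independent Yule populations, each of mean $1+o(1)$ and bounded variance. For fixed $\epsilon>0$ and large $i$, the conditional probability that $n(\tau_{i+1})>(1+\epsilon)n(\tau_i)$ is thus at most $C/n(\tau_i)$. This is a.s.\ summable, and the conditional Borel--Cantelli lemma gives $n(\tau_{i+1})/n(\tau_i)\to1$. A birth changes each degree count by at most $1$, so $P_\tau(k)$ changes by $o(1)$ between these times.

For a vertex $v$ of age $a_v$, put
\[
w_j(v)=\frac{R_{|v|+j}}{R_{|v|}}\,\frac{a_v^{\,j}}{j!}.
\]
Fix $k$, and let $X_\ell$ stand for $M_\ell$ or $N_{k,\ell}$. For $1\le j\le\ell$, let $X_\ell^{(j)}$ be the mean of $X_\ell$ given the birth times in the shells up to $\ell-j$. Set $X_\ell^{(j)}=0$ for $\ell<j$. The subtrees rooted in shell $\ell-j$ are conditionally independent, and each follows our model with a shifted preference function. By Eqs.~(\ref{mean}) and (\ref{meanN}),
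\begin{equation}
M^{(j)}_\ell=\sum_{|v|=\ell-j}w_j(v),\qquad
N^{(j)}_{k,\ell}=\sum_{|v|=\ell-j}w_j(v)\,g^{(j)}_k\!\left(\frac{w_{j+1}(v)}{w_j(v)}\right).
\label{cond}
\end{equation}
By Eq.~(\ref{crude}), for $\tau\ge1$ the conditional variance of $X_\ell$ is at most $j\tau^jM_\ell^{(j)}$. Chebyshev's inequality and $(y+z)^2\ge4yz$ show that
\begin{equation}
|X_\ell-X^{(j)}_\ell|\le M^{(j)}_\ell/\tau+\tau^{j+8}
\label{cheb}
\end{equation}
fails with probability at most $j\tau^{-7}$. By Markov's inequality, $M_\ell\le\tau^{\ell+8}$ fails with probability at most $\tau^{-8}$; this bound implies (\ref{cheb}) when $\ell<j$. Finally, the height exceeds $3\tau$ with probability at most $\overline M_{\lceil3\tau\rceil}\le(e/3)^{3\tau}$.

Summed over $j\le\tau$ and $\ell\le4\tau$, these probabilities are $O(\tau^{-4})$, which is summable over the times $\tau_i$. So a.s.\ all the bounds hold at all large $\tau_i$. Taking $X_\ell=M_\ell$ in (\ref{cheb}) gives $M^{(j)}_\ell\le2M_\ell+2\tau^{j+8}$. For $\ell>4\tau$ both $X_\ell$ and $X^{(j)}_\ell$ vanish. Thus a.s., at all large $\tau=\tau_i$,
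\begin{equation}
\sum_\ell|X_\ell-X^{(j)}_\ell|\le\frac{2n}{\tau}+\tau^{j+10}\qquad\text{for all }1\le j\le\tau .
\label{key}
\end{equation}
Summing $M_\ell\le\tau^{\ell+8}$ and interpolating, we also obtain, a.s.\ for all large $\tau$,
\begin{equation}
n\le2\tau^{H+9}.
\label{size}
\end{equation}

For fixed $j$ the right-hand side of (\ref{key}) is $o(n)$. By Eqs.~(\ref{eta}) and (\ref{cond}), $P_\tau(k)$ is then within $\eta_j+o(1)$ of the average of $g_k(w_{j+1}(v)/w_j(v))$ taken with weights proportional to $w_j(v)$. Since $j$ is arbitrary, compactness shows that every limit point $P$ equals $\int g_k\,d\nu$ for a probability measure $\nu$ on $[0,\infty]$. The mean in-degree of a finite tree is less than $1$. Hence $\sum_kP(k)=1$ by tightness, and $\sum_kkP(k)\le1$ by Fatou's lemma. So $\nu(\{\infty\})=0$ and $P\in{\cal G}$. This proves the first half of (A).

\medskip
\noindent{\em (ii) Decreasing preference.}
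Let $r$ be nonincreasing and tend to zero. Then $m_\ell$ decreases with $\ell$. Let $L=L(\tau)$ be the first $\ell$ with $m_\ell<3/4$, and put $\epsilon=r(L-1)/r(0)$. As $\tau\to\infty$, we have $L\to\infty$ and $\epsilon\to0$.

Suppose that $\ell+1\le9L/8$. Since $m_{L-1}\ge3/4$, the $i$th factor in (\ref{gamma}) is at most $\frac34r(L-1)/r(i)$ for $i<L$. For $L\le i<\ell$ it is at most $3/(4m_i)$. Equation (\ref{var}) now gives
\[
{\rm Var}\,X_\ell\le3\epsilon B_\ell^2\,\overline M_\ell^{\,2}\quad(\ell\le L),\qquad
{\rm Var}\,X_\ell\le3\epsilon B_\ell^2\,\overline M_\ell\overline M_L\quad(\ell>L).
\]
For the remaining shells we use $\mathbb{E}|X_\ell-\overline X_\ell|\le2B_\ell\overline M_\ell$. For all $\ell>L$ we have $\overline M_\ell\le(3/4)^{\ell-L}\overline M_L$. So, if $B_\ell$ is nonincreasing,
\begin{equation}
\sum_{\ell\ge1}\mathbb{E}|X_\ell-\overline X_\ell|\le C\zeta\sum_{\ell\le L}B_\ell\overline M_\ell,\qquad
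\zeta=\sqrt\epsilon+(3/4)^{L/8}\to0 .
\label{conc}
\end{equation}
Each fixed shell contributes $o(F)$ to $F$. With $B_\ell=1$, Eqs.~(\ref{meanN}), (\ref{eta}), and (\ref{conc}) therefore show that, in probability,
\begin{equation}
\frac nF\to1,\qquad P_\tau(k)-\int g_k\,d\nu_\tau\to0,\qquad\text{where }\ \nu_\tau=\sum_\ell\frac{\overline M_\ell}{F}\,\delta_{m_\ell}.
\label{det}
\end{equation}

Now let $r$ be nonincreasing, with $r(\ell+1)/r(\ell)$ not tending to $1$. Then $r(h)\le\kappa\,r(h-1)$ for some $\kappa<1$ and infinitely many $h$; in particular, $r\to0$. Fix $\theta\in(1,1/\kappa)$, and for each such $h$ choose the time at which $m_{h-1}=\theta$. At this time $m_\ell\ge\theta>1$ for $\ell<h$, and $m_\ell\le\kappa\theta<1$ for $\ell\ge h$. Summing two geometric series gives $\overline M_{h-1}/F\ge c(\theta)>0$. Along a subsequence, $\nu_\tau$ therefore tends to a measure $\nu^\theta$ with an atom at $\theta$. Along a further subsequence, (\ref{det}) holds a.s.\ for all $k$. Repeat the argument with a value $\theta'$ that is not one of the countably many atoms of $\nu^\theta$. Then $\nu^{\theta'}\ne\nu^\theta$, so a.s.\ there are two different limit points. This proves the negative part of (C).

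We turn to $r(\ell)=x^\ell$. Here $3x/8\le m_L<3/4$, so $L\sim\beta^{-1}\ln\tau$. Since $m_{L+j}=m_Lx^j(L+1)/(L+j+1)$, we have
\[
\overline M_{L+j}/\overline M_L\le m_L^{\,j}\,x^{j(j-1)/2}\qquad(j\ge-L),
\]
and the ratio of the two sides tends to $1$ for each fixed $j\in\mathbb{Z}$. Put $\varphi=\ln m_L+\beta/2$ and $y=\varphi-\beta j$. As a function of $j$, the right-hand side is proportional to $e^{-y^2/(2\beta)}$, and $m_Lx^j=e^{y-\beta/2}$. By dominated convergence,
\[
\int g_k\,d\nu_\tau-Q_\varphi(k)\to0,\qquad \ln F=\ln\overline M_L+O(1).
\]
Stirling's formula gives
\[
\ln\overline M_L=\sum_{i<L}\ln m_i=L\ln m_L+\frac{\beta L(L+1)}2+L+O(\ln L)
=\frac{(\beta L+\varphi+1)^2}{2\beta}+O(\ln L).
\]
Hence $\varphi=\sqrt{2\beta\ln F}-1-\beta L+o(1)$. The term $\beta L$ can be dropped, because $Q_\varphi(k)$ is continuous in $\varphi$ and has period $\beta$.

At the times defined by $\ln F=\sqrt i$, $i=1,2,\dots$, the index $L$ is of order $i^{1/4}$ and $\zeta\le Ce^{-cL}$. So $\zeta$ is summable over these times, even after multiplication by any power of $L$, and along them (\ref{det}) holds a.s. The ratio of consecutive values of $F$ tends to $1$, and we can interpolate as in (i). Thus a.s.\ $P(k,t)-Q_{\varphi(t)}(k)\to0$, and
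\begin{equation}
n\sim F,\qquad \ln n\sim(\ln\tau)^2/(2\beta).
\label{growth}
\end{equation}

For the moments, take $f(k)=k(k-1)\cdots(k-s+1)$ and $B_\ell=C(1+x^\ell\tau)^s$. Integration over birth times gives
\[
\overline X_\ell=\overline M_\ell\,(x^\ell\tau)^s\,\frac{s!\,\ell!}{(\ell+s)!}=s!\,x^{-s(s-1)/2}\,\overline M_{\ell+s}.
\]
It follows that $\sum_{\ell\ge1}\overline X_\ell\sim s!\,x^{-s(s-1)/2}F$, and that the right-hand side of (\ref{conc}) is at most $C\zeta L^sF$. The root contributes $O(\tau^s)=o(F)$ a.s. This proves (\ref{mom}) along the same sequence of times. It extends to all times because $\sum_vf(k_v)$ is nondecreasing in $\tau$.

The distributions $Q_\varphi$ with $0\le\varphi<\beta$ differ because their mixing measures have disjoint sets of atoms. To bound $Q_\varphi(k)$ from below, keep the atom $m\in[k,k/x)$, for which $g_k(m)\ge c/k$. For the upper bound, the atoms $m\le k/\ln^3k$ have $g_k(m)\le e^{-k/(1+m)}\le e^{-c\ln^3k}$. Both the weight of the former atom and the total weight of the atoms $m>k/\ln^3k$ are $\exp[-(1+o(1))(\ln k)^2/(2\beta)]$. This completes the proof of (D).

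\medskip
\noindent{\em (iii) Prescribed limits.}
Consider a slowly decreasing preference with a modulation,
\begin{equation}
r(\ell)=\rho(\ell)\,\mu_\ell,\qquad \mu_\ell=\frac{b(\ell+1)}{b(\ell)}.
\label{mod}
\end{equation}
We assume that $b>0$, that $\rho$ is nonincreasing with $\rho(\ell+1)/\rho(\ell)\to1$, and that $r\le1$ and $\ln r(\ell)=o(\ell)$. Let the values of $\ell$ be divided into consecutive finite blocks ${\cal B}$. Let $K=K(\tau)$ bound the lengths of the blocks that meet $[0,4\tau]$, and also the values of $b$ and $1/b$ on them. Put
\[
J=\lfloor\ln\tau\rfloor,\qquad \delta(\tau)=1-\frac{J+1}{J+2}\,\inf_{\ell\ge J}\frac{\rho(\ell+1)}{\rho(\ell)} .
\]
Then $\delta\to0$, and $\delta\ge1/\tau$ for large $\tau$. We claim that $P(k,t)\to P(k)$ a.s., provided that
\begin{equation}
K^6\delta\to0\qquad\text{and}\qquad
\frac{\sum_{\ell\in{\cal B}}b(\ell)\,g_k(\mu_\ell)}{\sum_{\ell\in{\cal B}}b(\ell)}\to P(k)\ \text{ along the sequence of blocks.}
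\label{blocks}
\end{equation}

For every $x<1$ there is $c>0$ with $r(\ell)\ge cx^\ell$ for all $\ell$. Thinning the Poisson processes shows that our tree contains the tree with preference $x^\ell$ taken at time $c\tau$. By (\ref{growth}), a.s.
\begin{equation}
\ln n/(\ln\tau)^2\to\infty .
\label{fast}
\end{equation}
So at large $\tau=\tau_i$ the right-hand side of (\ref{key}) is at most $3n/\tau$ for $j=J,J+1,J+2$.

For a vertex $v$, write $\ell=|v|+J$, $z_v=w_J(v)/b(\ell)$, and $\theta_v=\rho(\ell)a_v/(J+1)$. Then
\[
w_{J+1}(v)=b(\ell+1)\,z_v\theta_v,\qquad w_{J+2}(v)\ge(1-\delta)\,b(\ell+2)\,z_v\theta_v^2 .
\]
Let $y_\ell=M_\ell/b(\ell)$ and $Y=\sum_\ell y_\ell\le Kn$. Take $X_\ell=M_\ell$ in (\ref{key}) and divide the $\ell$th term by $b(\ell)$. The three values of $j$ give
\[
\Big|\sum_vz_v-Y\Big|\le\frac{3Kn}\tau,\qquad
\Big|\sum_vz_v\theta_v-Y\Big|\le\frac{3Kn}\tau,\qquad
(1-\delta)\sum_vz_v\theta_v^2\le Y+\frac{3Kn}\tau .
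\]
Consequently $\sum_vz_v(\theta_v-1)^2\le CKn\delta$. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_vz_v|\theta_v-1|\le CKn\sqrt\delta,\qquad\text{and so}\qquad
\sum_\ell|y_{\ell+1}-y_\ell|\le CKn\sqrt\delta .
\label{smooth}
\end{equation}
The second bound follows from the first because, by (\ref{key}), $y_\ell$ and $y_{\ell+1}$ equal the sums of $z_v$ and of $z_v\theta_v$ over $|v|=\ell-J$, up to errors whose sum over $\ell$ is at most $6Kn/\tau$.

Now use (\ref{cond}) and (\ref{key}) for $N_{k,\ell}$ with $j=J$. We have $w_{J+1}(v)/w_J(v)=\mu_\ell\theta_v$. By (\ref{eta}), replacing $g_k(\mu_\ell\theta_v)$ with $g_k(\mu_\ell)$ changes the term of $v$ by at most $w_J(v)\mu_\ell|\theta_v-1|\le Kz_v|\theta_v-1|$. Therefore
\[
n\,[P_\tau(k)-P(k)]=\sum_\ell y_\ell\,b(\ell)\,[g_k(\mu_\ell)-P(k)]+O\big(n\eta_J+nK^2\sqrt\delta\,\big).
\]
Replace each $y_\ell$ with the minimum of $y$ over its block. By (\ref{smooth}), the error is $O(nK^3\sqrt\delta)=o(n)$. By (\ref{blocks}), a distant block then contributes at most a vanishing fraction of the number of its vertices. Any fixed block contains $o(n)$ vertices. The whole sum is thus $o(n)$, and the claim follows.

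The choice $b\equiv1$, with blocks of length $1$, gives $P(k)=g_k(1)=2^{-k-1}$. This completes the proof of (C).

Now take any $P\in{\cal G}$, with mixing measure $\nu$. For an integer $p\ge1$, let $\xi_1,\dots,\xi_p$ be independent copies of $\xi=(1-1/p)m+1/p$, where $m$ has law $\nu$. Then $\xi>0$ and $\overline\xi\le1$, and $\tilde P_p(k)\equiv\mathbb{E}\,g_k(\xi)\to P(k)$ as $p\to\infty$. Consider the following string of consecutive values of $b$:
\begin{equation}
1,\quad p,\quad p\xi_1,\quad p\xi_1\xi_2,\quad\dots,\quad p\xi_1\cdots\xi_p .
\label{string}
\end{equation}
It will always be followed by the value $1$. In the sum of $b(\ell)[g_k(\mu_\ell)-\tilde P_p(k)]$ over the string, every term except the first and the last has mean zero, since there $\mu_\ell$ is a copy of $\xi$ independent of $b(\ell)$. The mean of the sum is thus at most $1+p\overline\xi^{\,p}$ in absolute value. The mean of $\sum b(\ell)$ is at least $\max(p,\,p^2\overline\xi^{\,p})$, so the ratio of the two means is at most $2/p$. By the law of large numbers, applied to independent strings, there exists a finite concatenation of strings such that
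\[
\Big|\sum b(\ell)\,[g_k(\mu_\ell)-\tilde P_p(k)]\Big|\le\frac3p\sum b(\ell)\qquad\text{for all }k\le p .
\]
Fix one such concatenation and call it the block of type $p$. The block of type $0$ is the single value $1$. Let $K_p$ bound the lengths of the blocks of types $0,\dots,p$, their entries, and the reciprocals of their entries.

Choose a nonincreasing sequence $\alpha_\ell\to0$ such that $\sum\alpha_\ell=\infty$ and $\alpha_\ell\ge\omega(\ell)^{-1/2}$ for large $\ell$. Put $\rho(\ell)=\exp(-2\sum_{i<\ell}\alpha_i)$. Build $b$ from blocks of type $0$, then blocks of type $1$, and so on, using finitely many of each type. Postpone the first block of type $p$ to a distance $L_p$ so large that
\[
K_p^4\,\rho(L_p)\le1,\qquad K_p^6\,\delta(\tau)\le1/p\quad\text{for all }\tau\ge L_p/4 .
\]
Then $\rho^{3/2}\le r\le\rho^{1/2}$, so that $r\le1$, $r\to0$, and $\ln r=o(\ell)$. Both conditions (\ref{blocks}) hold, and $P(k,t)\to P(k)$ a.s.

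It remains to bound the height. Since $r(i)\le e^{-i\alpha_i}$, we have $R_\ell\le e^{-\alpha_\ell\ell(\ell-1)/2}$. Hence $\overline M_\ell\le1/\ell!$ at the time $e^{\alpha_\ell(\ell-1)/2}$. So a.s., for all large $\ell$, the $\ell$th shell is still empty at that time. Together with (\ref{fast}), this gives $\alpha_H(H-1)\le2\ln\tau\le\sqrt{\ln t}$ for large $t=n(\tau)$. As $H<t$, we have $\alpha_H\ge\omega(t)^{-1/2}$, and so $H\le1+\sqrt{\omega(t)\ln t}$. This completes the proof of (A).

\medskip
\noindent{\em (iv) The bound on compactness.}
Assume that $P(\cdot,t)$ converges a.s.\ to a nonrandom $P$ with $P(0)<1$. Let $\nu$ be its mixing measure, which exists by (i). Put $\sigma_j=-j^{-1}\ln R_j\ge0$ and $u=\ln\tau$. Equations (\ref{mean}) and (\ref{gamma}) become
\begin{equation}
\overline M_j=\frac{e^{j(u-\sigma_j)}}{j!},\qquad \gamma_j\le\Big(\frac{\ell+1}2\,e^{\sigma_j-u}\Big)^j .
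\label{sigma}
\end{equation}

We first show that $\sigma_j=o(j)$. Suppose not, and let $\lambda(u)=\min\{j\ge1:\sigma_j>u\}$. This function is finite, nondecreasing, and unbounded. For some constant $C_0$ we have $\lambda(U)\le C_0U$ at arbitrarily large $U$. Starting from such a value $U_0$, replace $U$ with $U/4$ as long as $\lambda(U/4)<\lambda(U)/16$. This preserves the inequality $\lambda(U)\le C_0U$. After $i$ replacements, $1\le\lambda(U)\le C_0U_0/16^i$, so the procedure stops at some $U\ge\sqrt{U_0/C_0}$. We obtain a sequence $U\to\infty$ along which
\[
h\equiv\lambda(U)\le C_0U,\qquad \lambda(U/4)\ge h/16,\qquad h\to\infty .
\]

Let $D=\sqrt U$. The average of $\lambda(u)-\lambda(u-D)$ over $u\in[U/2,U]$ is at most $2hD/U$. So all but a vanishing fraction of these $u$ satisfy
\begin{equation}
\lambda(u)-\lambda(u-D)\le hU^{-1/4}.
\label{good}
\end{equation}
For such $u$, put $\ell_0=\lambda(u-D)$ and $F_0=\sum_{\ell<\ell_0}\overline M_\ell$. We apply (\ref{sigma}) to three groups of shells.

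For $1\le\ell<\ell_0$ we have $\gamma_j\le(he^{-D})^j$, and $he^{-D}\to0$. The variances of $M_\ell$ and $N_{k,\ell}$ are therefore $o(\overline M_\ell^{\,2})$, uniformly in $\ell$. For large $U$ this group includes the shell $j=\lambda(U/4)-1\ge h/32$, whence $F_0\ge e^{j(U/4-\ln h)}\ge e^{chU}$. In particular, any fixed shell has mean size $o(F_0)$.

For the shells $\ell_0\le\ell<\lambda(u)$, we use $\overline M_{\ell_0}\le e^{hD}$ and $\overline M_{\ell+1}\le e^U\overline M_\ell$. By (\ref{good}), their total mean size is at most $h\exp(hD+hU^{3/4})=o(F_0)$.

The shells $\ell\ge\lambda(u)$ are all empty with probability at least $1-1/\lambda(u)!$, which tends to $1$.

It follows that, in probability,
\[
P_\tau(k)-\int g_k\,d\hat\nu_u\to0,\qquad\text{where }\ \hat\nu_u=\sum_{\ell<\ell_0}\frac{\overline M_\ell}{F_0}\,\delta_{m_\ell}.
\]
Thus $\hat\nu_u\to\nu$ weakly for every choice of $u=u(U)\in[U/2,U]$ satisfying (\ref{good}).

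Since $P(0)<1$, we have $\nu(I)>0$ for some interval $I=(1/\Lambda,\Lambda)$. Cover the positive atoms of $\nu$, if any, by an open set $S\subset(0,\infty)$ of logarithmic length $\int_Sdm/m\le1/(8C_0)$. Note that $\ln m_\ell-u$ does not depend on $u$. So for $u$ uniform in $[U/2,U]$, the mean number of $\ell<h$ with $m_\ell$ in a given set is at most $2h/U\le2C_0$ times the logarithmic length of that set. By Markov's inequality, for at least half of the values of $u$, none of these $m_\ell$ lies in $S$ and at most $16C_0\ln\Lambda$ of them lie in $I$. Choose such values that also satisfy (\ref{good}). In the limit, the first property gives $\nu(S)=0$, so $\nu$ has no positive atoms. The second shows that the restriction of $\nu$ to $I$ has finite support. Hence $\nu(I)=0$, a contradiction.

Thus $\sigma_j=o(j)$, which is the first assertion of (B). Now consider the time $\ell^3\exp(\max_{j\le\ell}\sigma_j)=e^{o(\ell)}$. At this time (\ref{sigma}) gives $\gamma_j\le\ell^{-2j}$, so by Chebyshev's inequality the $\ell$th shell is empty with probability $O(\ell^{-2})$. By the Borel--Cantelli lemma, a.s.\ every sufficiently distant shell is occupied by its time $e^{o(\ell)}$. Applied to the empty shell $\ell=H+1$, this gives $\ln\tau=o(H)$. By (\ref{size}), $\ln n=o(H^2)$, and (B) is proved.

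\section{Results and discussion}\label{s-results}

Membership in ${\cal G}$ has a simple test. By Hausdorff's theorem \cite{f71}, a sequence $P(k)$ is the moment sequence of a finite measure on $[0,1]$ if and only if it is completely monotone:
\begin{equation}
\sum_{i=0}^j(-1)^i\binom ji P(k+i)\ge0\qquad\text{for all }j,k\ge0 .
\end{equation}
Since $g_k=(1-q)q^k$, the set ${\cal G}$ consists of the completely monotone distributions with mean at most $1$. This excludes, for example, the Poisson distribution and every distribution with a hump. Unless $P(0)=1$, it also excludes every tail that decays faster than all exponentials.

Fat tails, on the other hand, are allowed. Let $q=m/(1+m)$ have the beta distribution with parameters $A>0$ and $A+1$. Then $m$ has mean $1$, and
\begin{equation}
P(k)=\frac{{\rm B}(k+A,\,A+2)}{{\rm B}(A,\,A+1)}\sim Ck^{-2-A}.
\end{equation}
This is the in-degree distribution of the tree grown by linear preferential linking with initial attractiveness $A$ \cite{dms00}. At $A=1$ it is the Barab\'asi--Albert distribution $4/[(k+1)(k+2)(k+3)]$. By (A), each of these scale-free laws is also the exact limit for a rule that looks only at the distance from the root. The resulting tree can have height $(\ln t)^{1/2+o(1)}$.

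Where do the highly connected vertices come from? By (\ref{smooth}), the sizes of nearby shells follow the modulation $b(\ell)$. A thin shell followed by a thick one has a large mean degree. The strings (\ref{string}) arrange such steps so that the value of $\mu_\ell$ at a uniformly chosen vertex has, in the limit, the law $\nu$. The closest earlier observation is that of Kammerer \cite{k26}, who showed that irregular weights, bounded above and below, make shell sizes vary strongly from one distance to the next.

Our construction concerns the infinite network, and we make no claim about the sizes at which its limit becomes visible. Its preference function tends to zero but is in general not monotone. Statement (C) shows that this cannot be avoided. It also identifies the sense in which the trivialization proposed in Ref.~\cite{ad04} holds: for nonincreasing $r$, the only possible limit is the distribution $2^{-k-1}$ of random attachment.

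The exponential model of Ref.~\cite{ad04} has typical distance $L\sim\sqrt{2\ln t/\beta}$ from the root, exactly the threshold scale in (B). An arbitrarily large fraction of its vertices lies in a bounded number of shells, and the degree distribution completes one cycle whenever this group advances by one shell. The cycle is slow, since it requires $\ln t$ to grow by about $\sqrt{2\beta\ln t}$. The tail of each $Q_\varphi$ decreases faster than any power, in agreement with Ref.~\cite{ad04}, but more slowly than any stretched exponential.

No integer moment of the degree detects this oscillation in the limit. The mixing measures in Eq.~(\ref{Q}) are the known discrete distributions that share all their integer moments with the log-normal law \cite{c70,l82}. The growing network runs through this family of solutions of an indeterminate moment problem.

Finally, some restriction on the growth of $r$ is needed in (A). If $\sum_\ell r(\ell)/r(\ell+1)<\infty$, then a.s.\ all but finitely many vertices lie on one path \cite{lllm26}. The limit is then $P(1)=1$, which is not in ${\cal G}$.

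\section{Summary}\label{s-summary}

We have found all limiting degree distributions of trees grown with a bounded preference based on the distance from the root. They are the completely monotone distributions with mean in-degree at most one, and they include power laws with every exponent above $2$. Each nondegenerate limit can be reached with a height that exceeds $\sqrt{\ln t}$ by any diverging factor, and none can be reached with a bounded factor.

For nonincreasing preference functions, a limit exists exactly when $r(\ell+1)/r(\ell)\to1$. For exponential preference, we have obtained the oscillating asymptotic distribution, its phase, its log-normal tail, and the limits of all its moments.

\end{document}
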